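\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{lem}[thm]{LEMMA}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title{Optimal exponents for the proportionality of components
in noncooperative elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider positive entire solutions of
$-\Delta u=u^rv^p(av^q-cu^q)$, $-\Delta v=v^ru^p(bu^q-dv^q)$,
where $ab\ge cd$ and $q\ge|p-r|$. Montaru, Sirakov and Souplet proved that
$u/v$ is constant if $r\le n/(n-2)$, or if $p\le 2/(n-2)$ and $cd>0$, assuming
boundedness in some cases. They left open whether these exponents are optimal.
We remove the boundedness assumptions and show that $2/(n-2)$ is optimal.
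When $ab=cd$, we improve $n/(n-2)$ to the optimal exponent $(n+2)/(n-2)$,
in all dimensions. When $ab>cd$ and $n\ge14$, we show that $n/(n-2)$ cannot be
improved. We also prove that the components are ordered for all exponents.
\end{abstract}

\section{Introduction}

The subject of this paper is the classification of positive classical
solutions of
\begin{equation}\label{sys}
\left\{\begin{aligned}
-\Delta u&=f(u,v):=u^rv^p\,[av^q-cu^q],\\
-\Delta v&=g(u,v):=v^ru^p\,[bu^q-dv^q]
\end{aligned}\right.\qquad\text{in }\R^n .
\end{equation}
Our standing hypothesis is
\begin{equation}\label{hyp}
n\ge3,\quad a,b>0,\quad c,d\ge0,\quad ab\ge cd,\quad
p,r\ge0,\quad q>0,\quad q\ge|p-r|.
\end{equation}
We write $s=p+q$, $\sigma=p+q+r$ and $p_S=(n+2)/(n-2)$. Note that $s\ge r$.
By \cite[Proposition 1.3]{MSS} there is exactly one $K>0$ such that
$(f-Kg)(u-Kv)\le0$ for all $u,v>0$. We ask when the following property holds:
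\[
\text{every positive classical solution of \eqref{sys} satisfies }u\equiv Kv.
\tag{P}
\]
Under (P) the system reduces to a Lane--Emden equation if $ab>cd$, and its
positive solutions are constant if $ab=cd$.

\subsection{A model case}

The role of the coefficients is already visible in the system
\begin{equation}\label{model}
-\Delta u=(uv)^r(v^q-\kappa u^q),\qquad -\Delta v=(uv)^r(u^q-\kappa v^q),
\end{equation}
where $0\le\kappa\le1$ and $K=1$. According to \cite{MSS}, (P) holds for
$1\le r\le n/(n-2)$, and fails for $\kappa=1$, $r>p_S$. Our results give the
following thresholds.

\begin{thm}
Consider \eqref{model} with $n\ge3$, $r\ge0$, $q>0$.

(i) If $\kappa=1$, then (P) holds if and only if $r\le (n+2)/(n-2)$.

(ii) If $\kappa<1$, $n\ge14$, and $2r+q-7/3$ is positive and small (depending
only on $n$), then (P) holds if and only if $r\le n/(n-2)$.
\end{thm}

\subsection{An overview of earlier work and of the methods}

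Systems of this type were reduced to a single equation in \cite{Lou,QS,Fa}, and
then systematically in \cite{MSS}. Later results concern finite energy solutions
with $c=d=0$ \cite{Ve}, or bounded solutions of systems without scale invariance
\cite{QS2}. The hypotheses of \cite{QS2} exclude the degenerate factor $u^pv^p$.
To our knowledge, the ranges found in \cite{MSS} have remained the best ones for
arbitrary positive solutions of \eqref{sys}.

Our first tool is a Harnack type inequality, valid at points where $\min(u,Kv)$
is comparable to its minimum on a ball. It implies that the components are
ordered. If $ab=cd$, the larger component is then subharmonic and acts as a
coefficient in the equation for the smaller one.

Equations with subharmonic coefficients were studied in \cite{GS,CM}. Recently
G.~Wei \cite{Wei} classified the positive solutions of
$-\Delta u=k(x)u^{p_S}$ with $k\ge0$ subharmonic. He used a $P$-function and a
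first contact argument, which he attributes to He, Sun and Wang. His theorem does
not apply directly, since $fu^{-p_S}$ is not known to be subharmonic. We find a
modified $P$-function, in which the coefficient is averaged with respect to $u$.
The rigidity statement that we then need, Lemma~\ref{rig}, is a variant of Wei's
result and its proof has the same three steps.

The counterexamples near $n/(n-2)$ consist of infinitely many five-dimensional
bubbles, placed on concentric spheres. Each sphere tends to shrink and is held by
the attraction of the larger ones. This forces the bubbles to concentrate so fast
that their total mass is finite. Concentration on submanifolds near higher
critical exponents appears in \cite{DMP,ACP}, and infinite arrays of bubbles in
\cite{LWX}. Our radial counterexamples use a classical combination of shooting
and Pohozaev's identity; compare \cite{BFP}.

\section{Main results}

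\subsection{Classification results}

We recall the theorem to be improved.

\medskip\noindent
{\bf Theorem A} (\cite[Theorem 2.1]{MSS}). {\it Assume \eqref{hyp}. A positive
solution of \eqref{sys} satisfies $u\equiv Kv$ in the following two cases:
$r\le n/(n-2)$, the solution being bounded if $p+q<1$; or $p\le2/(n-2)$ and
$cd>0$, the solution being bounded if $q+r\le1$.}

\begin{thm}\label{main}
Assume \eqref{hyp}. Then (P) holds under each of the conditions

(i) $r\le n/(n-2)$;

(ii) $p\le 2/(n-2)$ and $cd>0$;

(iii) $r\le (n+2)/(n-2)$ and $ab=cd$.
\end{thm}

No growth condition is imposed on the solutions, and (iii) includes the critical
exponent. The next result was proved in \cite{MSS} for radial solutions, and for
$cd=0$ under an additional assumption.

\begin{thm}\label{order}
Assume \eqref{hyp}. Every positive solution of \eqref{sys} satisfies
$u\equiv Kv$, or $u<Kv$ in $\R^n$, or $u>Kv$ in $\R^n$.
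\end{thm}

If $\sigma<p_S$, then $r\le\sigma/2<n/(n-2)$. Moreover $-\Delta v=v^\sigma$ has no
positive entire solution for $0<\sigma<p_S$ (see \cite{GS}, and \cite{AS} for
$\sigma\le1$). So Theorem~\ref{main}(i) removes the extra hypotheses from the
Liouville theorem \cite[Theorem 2.2]{MSS}.

\begin{cor}
Assume \eqref{hyp}, $ab>cd$ and $\sigma<p_S$. Then \eqref{sys} has no positive
solution.
\end{cor}

\subsection{Optimality of the exponents}

\begin{thm}\label{serrin}
For each $n\ge14$ there is $\eta_n>0$ with the following property. Assume
\eqref{hyp}, $ab>cd$ and $7/3<\sigma<7/3+\eta_n$. Then (P) holds if and only if
condition (i) or (ii) of Theorem~\ref{main} holds. When both fail, there is an
unbounded positive solution for which $|u-Kv|$ lies between two positive
constants.
\end{thm}

Thus, if $p>2/(n-2)$, $r>n/(n-2)$ and $\max(p,r)<7/6+\eta_n/2$, there is an
admissible $q$ for which (P) fails whenever $ab>cd$. The condition $n\ge14$ is
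the inequality $n/(n-2)\le7/6$. The remaining examples exist in all dimensions.

\begin{thm}\label{radial}
Let $n,p,q,r$ be as in \eqref{hyp}. System \eqref{sys} has a positive radial
solution with $u/v$ nonconstant

(i) for all coefficients as in \eqref{hyp}, if $r>p_S$ and either $p>r-1$ or
$cd=0$;

(ii) for some positive coefficients with any prescribed ratio $ab/(cd)\ge1$, if
$r>p_S$ and $p>2/(n-2)$;

(iii) for some positive coefficients with $ab>cd$, if $p>2/(n-2)$, $q>|p-p_S|$
and $|r-p_S|$ is small, depending on $n,p,q$.
\end{thm}

\begin{cor}
Let $n,p,q,r$ be as in \eqref{hyp}. Then (P) holds for all coefficients with
$ab=cd$ if and only if
\[
r\le\frac{n+2}{n-2}\qquad\text{or}\qquad p\le\frac2{n-2}.
\]
\end{cor}

By Theorem~\ref{radial}(iii), the hypothesis $ab=cd$ in Theorem~\ref{main}(iii)
is needed in every dimension. Some questions remain. For $ab>cd$, we do not
decide whether $n/(n-2)$ is optimal when $n\le13$, or within the class of bounded
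solutions. Nor do we describe all the coefficients for which (P) fails in
Theorem~\ref{radial}(ii),(iii).

Section 3 contains the Harnack inequality. Theorems~\ref{main} and~\ref{order}
are proved in Section 4, Theorem~\ref{radial} in Section 5, and
Theorem~\ref{serrin} in Section 6. The appendix treats the discrete system which
determines the positions and sizes of the bubbles.

\section{Preliminary results. A Harnack type inequality}

After replacing $u$ by $u/K$ we may assume that $K=1$. Then $\delta:=a-c=b-d$ is
nonnegative, and vanishes exactly when $ab=cd$. We have
\begin{equation}\label{fg}
f-g=(cu^rv^p+dv^ru^p)(v^q-u^q)+\delta(uv)^r(v^{s-r}-u^{s-r}).
\end{equation}
Let $(u,v)$ be a positive solution, $Z=\min(u,v)$ and $W=|u-v|$. On $\{u\le v\}$
we have $f\ge au^rv^p(v^q-u^q)$, and a symmetric bound holds for $g$. As in
\cite[Section 4]{MSS}, Kato's inequality shows that $(u-v)_\pm$ are subharmonic
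and that
\begin{equation}\label{Zineq}
-\Delta Z\ge C^{-1}Z^r(Z+W)^{s-1}W.
\end{equation}

We denote by $\av{h}{R}$ the average of $h$ on $B_R$, and by $\bar h(R)$ its
average on $\partial B_R$. We use three standard facts.

(F1) If $Z>0$ is superharmonic in $\R^n$ and $m(R)=\min_{\overline B_R}Z$, then
$m(kR)\ge k^{2-n}m(R)$ for $k\ge1$, and
$\bar Z(R)+R^2\av{-\Delta Z}{R}\le Cm(R)$.

(F2) If $h\ge0$ is subharmonic and $\beta>0$, then
$\sup_{B_R}h^\beta\le C\av{h^\beta}{2R}$ \cite[Theorem 4.1]{HL}.

(F3) If $h\ge0$ and $\Delta h\ge Ah^{1+\gamma}$ in $B_{2R}$, with $A,\gamma>0$,
then $h\le C(AR^2)^{-1/\gamma}$ in $B_R$. This is the Keller--Osserman estimate
\cite{Os}.

\begin{lem}\label{decay}
If $u\not\equiv v$, then $r>1$ and $\inf Z=0$.
\end{lem}

\begin{proof}
Put $V=(Z+W)^{s-1}W$. By (F2), $\av{W^s}{R}\ge C^{-1}$ for large $R$. If $s\ge1$,
then $V\ge W^s$. If $s<1$, then $\av{Z^s}{R}\le Z(0)^s$, and H\"older's inequality
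gives
\[
\av{W^s}{R}\le\av{V}{R}^s\,\av{(Z+W)^s}{R}^{1-s}
\le C\av{V}{R}^s\,\av{W^s}{R}^{1-s}.
\]
In both cases $\av{V}{R}\ge C^{-1}$. By \eqref{Zineq} and (F1),
$m(R)^{r-1}\le CR^{-2}$ for large $R$. The lemma follows, since $m(R)\le Z(0)$.
\end{proof}

\begin{lem}\label{harnack}
Let $r>1$ and $A\ge1$. If $Z(x_0)\le A\inf_{B_{4R}(x_0)}Z$, then
\[
\sup_{B_R(x_0)}(v-u)\le Cv(x_0),\qquad \sup_{B_R(x_0)}(u-v)\le Cu(x_0),
\]
where $C$ depends only on $A$ and the parameters in \eqref{hyp}.
\end{lem}

\begin{proof}
By symmetry it suffices to prove the first bound, with $x_0=0$. If $d=0$, then
$v$ is superharmonic and we apply (F2) to $(v-u)_+\le v$. So let $d>0$, and set
\[
\gamma=q+r-1,\qquad m=Z(0),\qquad N=(m^pR^2)^{-1/\gamma}.
\]
By \eqref{fg}, $\Delta(v-u)_+\ge C^{-1}m^p(v-u)_+^{1+\gamma}$ in $B_{4R}$. Hence
$v-u\le C_0N$ in $B_{2R}$, by (F3).

We have $\Delta v\le dZ^pv^{1+\gamma}$ everywhere. For $T,\lambda>0$, Kato's
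inequality shows that
\[
h=\min\Big(1,\frac vT+\frac Z{\lambda m}\Big)\quad\text{satisfies}\quad
\Delta h\le d(\lambda m)^pT^\gamma=d\lambda^pR^{-2}(T/N)^\gamma .
\]
Let $\mu(T)$ be the fraction of $B_{2R}$ on which $v>T$. Take
$\kappa=\gamma/(p+1)$ and $\lambda=(N/T)^\kappa$. The mean value inequality gives
\[
\mu(T)\le\av{h}{2R}\le h(0)+C\lambda^p(T/N)^\gamma\le v(0)/T+C(T/N)^\kappa .
\]
For $v(0)\le T\le C_0N$ we deduce
\[
\mu(T)\le\mu\big(\sqrt{v(0)T}\big)\le (v(0)/T)^{1/2}+C(v(0)/T)^{\kappa/2}.
\]
As $(v-u)_+\le\min(v,C_0N)$ in $B_{2R}$, we obtain
$\av{(v-u)_+^\beta}{2R}\le Cv(0)^\beta$ for $\beta=\min(1,\kappa)/4$. Now apply
(F2).
\end{proof}

\section{Proofs of the classification theorems}

\subsection{Proofs of Theorem \ref{main}(i),(ii) and Theorem \ref{order}}

Suppose $u\not\equiv v$. By Lemma~\ref{decay}, $r>1$. Thus $p+q>1$ and $q+r>1$,
so Theorem~A applies without boundedness. This proves
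Theorem~\ref{main}(i),(ii).

Next, let $x_R$ minimize $Z$ on $\overline B_R$. By (F1), Lemma~\ref{harnack}
applies with center $x_R$, radius $2R$ and $A=9^{n-2}$. Therefore
\[
\min\Big(\sup_{B_R}(v-u),\ \sup_{B_R}(u-v)\Big)\le CZ(x_R)\to0
\quad\text{as }R\to\infty.
\]
So $u-v$ does not change sign. By \eqref{fg}, $\Delta W=\mathcal VW$ with
$\mathcal V$ locally bounded, and the strong maximum principle gives $W>0$. \qed

\subsection{Proof of Theorem \ref{main}(iii)}

We first show that a nonproportional solution stays away from the diagonal.

\begin{lem}\label{gap}
If $ab=cd$ and $u<v$, then $\sup (u/v)<1$.
\end{lem}

\begin{proof}
Here $u$ is superharmonic and $v$ is subharmonic. Also $r>1$ and $\inf u=0$.
Consider a point where $v\le2u$. By translation and scaling we may assume that it
is the origin and that $u(0)=1$. The constants below do not depend on this point.

By (F1) there is $R$ with $\bar u(R)=1/2$, and then $u\ge C^{-1}$ in $B_{16R}$.
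Lemma~\ref{harnack} gives $W\le C$ in $B_{4R}$. Hence $\av{v}{4R}\le C$, and
$v\le C$ in $B_{2R}$. It follows that
\[
\Delta W=\mathcal VW,\qquad C^{-1}\le\mathcal V\le C\quad\text{in }B_{2R}.
\]
Moreover $\bar W(R)\ge v(0)-1/2\ge1/2$. Since $\Delta W\ge C^{-1}W^2$ in $B_{2R}$,
(F3) gives $R\le C$. The classical Harnack inequality now yields
$W(0)\ge C^{-1}$.
\end{proof}

For a smooth function $w>0$ we put
\[
\mathcal LP=w\Delta P-(n-2)\nabla w\cdot\nabla P
=w^{n-1}\operatorname{div}(w^{2-n}\nabla P).
\]
In the following variant of the result of \cite{Wei}, $P$ need not be a multiple
of $\Delta w$.

\begin{lem}\label{rig}
Let $w,P$ be smooth positive functions in $\R^n$. Assume that, for some
$\kappa>0$,
\[
|\nabla w|^2\le wP,\qquad
\mathcal LP\ge\kappa\big|D^2w-\tfrac12P\,\mathrm{Id}\big|^2,\qquad
w\le C(1+|x|^2).
\]
Then $P$ is constant.
\end{lem}

\begin{proof}
Set $\rho=\sqrt w$. The first two hypotheses are invariant under the change
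$(w,P)\mapsto(Aw,AR^2P)(x_0+R\,\cdot)$.

{\it Step 1. There is $\eps=\eps(n,\kappa)\in(0,1)$ such that, if $P\le S$ in
$B_{2R}(x_0)$ and $P(x_0)\ge(1-\eps)S$, then}
\begin{equation}\label{cone}
\rho(x)+\rho(x_0)>\tfrac14\sqrt S\,|x-x_0|\quad\text{in }\overline B_R(x_0).
\end{equation}
Otherwise we rescale so that $S=4$, $x_0=0$, and the nearest point where
\eqref{cone} fails is at distance $1$. We get a sequence $(w_j,P_j)$ with
\[
P_j\le4\ \text{ in }B_2,\qquad P_j(0)\to4,\qquad
\rho_j(0)+\min_{\partial B_1}\rho_j=1/2 .
\]
By the maximum principle, $P_j\ge P_j(0)$ at some point of $\partial B_1$. Either
this point or the origin, call it $z_j$, satisfies $\rho_j(z_j)\ge1/4$. As
$|\nabla\rho_j|\le1$, we may assume that $\rho_j\to\rho_\infty$ uniformly in $B_2$
and that $z_j\to z$. Let $\Omega$ be the component of
$\{\rho_\infty>0\}\cap B_2$ containing $z$.

The weak Harnack inequality for the nonnegative supersolutions $4-P_j$ gives
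$P_j\to4$ in $L^1_{loc}(\Omega)$. Thus, for $0\le\varphi\in C_c^\infty(\Omega)$,
\[
\kappa\int\varphi\,w_j^{1-n}\big|D^2w_j-\tfrac12P_j\,\mathrm{Id}\big|^2
\le\int(P_j-4)\operatorname{div}(w_j^{2-n}\nabla\varphi)\to0 .
\]
Hence $\rho_\infty^2=|x-\xi|^2+\beta$ in $\Omega$, with $\beta\ge0$ because
$|\nabla\rho_\infty|\le1$. So $\partial\Omega\cap B_2\subset\{\xi\}$, and
$\rho_\infty\ge|x-\xi|$ throughout $B_2$. This gives
$\rho_\infty(0)+\min_{\partial B_1}\rho_\infty\ge1$, a contradiction.

{\it Step 2. $P$ is bounded.} Let $S(R)=\max_{\overline B_R}P$, and choose $C_0$
with $\rho\le C_0R$ in $\overline B_{2R}$ for $R\ge1$. Suppose that $R\ge1$ and
$R':=8C_0R\,S(R)^{-1/2}\le R$. Then $S(R+2R')>S(R)/(1-\eps)$. Indeed, otherwise
Step 1 applies with radius $R'$ at a maximum point of $P$ in $\overline B_R$, and
gives $2C_0R>2C_0R$. If $P$ is unbounded, we iterate this from a large $R_0$, with
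$R_{i+1}=R_i(1+16C_0S(R_i)^{-1/2})$. Then $S(R_i)$ grows geometrically and $R_i$
stays bounded, which is absurd.

{\it Step 3.} Step 1 with $S=\sup P$ gives $w\ge C^{-1}|x|^2$ for large $|x|$.
Test $\operatorname{div}(w^{2-n}\nabla P)\ge0$ with $P$ times the square of a
standard cutoff. We obtain
$\int_{B_R}w^{2-n}|\nabla P|^2\le CR^{2-n}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We may assume $n/(n-2)<r\le p_S$. Suppose that (P) fails. By Theorem~\ref{order}
and symmetry, we may assume $u<v$. Then $\Delta v\ge0$ and
$\theta:=(u/v)^q\le\theta_0<1$. Set
\[
w=u^{-2/(n-2)},\qquad \gamma=\tfrac{n-2}2(p_S-r)\in[0,1),\qquad
\beta=\tfrac{n-2}2\,q .
\]
By (F1), $w\le C(1+|x|^2)$. We have $\theta=w^{-\beta}v^{-q}$ and, with
$c_1=4a/(n(n-2))$,
\[
\Delta w=\frac n{2w}\big(|\nabla w|^2+k\big),\qquad
k(w,v)=c_1w^\gamma v^s(1-\theta).
\]
Observe that $k_w>0$ when $\theta<1$. Define
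\[
H(w,v)=\frac n2\,w^{n/2}\int_w^\infty\frac{k(\tau,v)}{\tau^{1+n/2}}\,d\tau
=c_1w^\gamma v^s\Big(\frac n{n-2\gamma}-\frac{n\,\theta}{n-2\gamma+2\beta}\Big).
\]
Then $k<H\le Ck$, the upper bound being due to $\theta\le\theta_0$. Since
$s>\max(1,p)$, the explicit formula gives $H_v>0$ and $H_{vv}>0$. Furthermore
\begin{equation}\label{Hw}
wH_w=\tfrac n2(H-k),\qquad wH_{ww}=\tfrac{n-2}2H_w-\tfrac n2k_w .
\end{equation}

Let $P=(|\nabla w|^2+H)/w$, so that $\Delta w=\frac n2P-H_w$. Let $E$ be the
trace-free part of $D^2w$. We take the Laplacian of $wP=|\nabla w|^2+H$ and use
Bochner's formula. The terms in $\nabla w\cdot\nabla v$ cancel, and \eqref{Hw}
gives
\begin{align*}
\mathcal LP&=2|D^2w|^2-P\Delta w-2\nabla w\cdot\nabla(H_w)+\Delta H\\
&=2|E|^2+\tfrac{n-2}nH_w\Delta w-H_{ww}|\nabla w|^2
 +H_{vv}|\nabla v|^2+H_v\Delta v\\
&=2|E|^2+\frac{(n-2)kH_w}{2w}+\frac{nk_w}{2w}|\nabla w|^2
 +H_{vv}|\nabla v|^2+H_v\Delta v .
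\end{align*}
As $0<H_w\le Ck/w$, we conclude that $\mathcal LP\ge2|E|^2+C^{-1}H_w^2>0$. But
$D^2w-\frac12P\,\mathrm{Id}=E-\frac1nH_w\,\mathrm{Id}$, so $P$ is constant by
Lemma~\ref{rig}. This contradicts $\mathcal LP>0$.
\end{proof}

\section{Radial solutions. Proof of Theorem \ref{radial}}

Let $N=n-2$ and $\rho=|x|$. A dot denotes $\rho\,d/d\rho$. We solve the radial
system with $u'(0)=v'(0)=0$, on the maximal interval where $u,v>0$. Set
\[
X=-\dot u/u,\quad Y=\dot v/v,\quad A=\rho^2f/u,\quad B=-\rho^2g/v,\quad
k=fu^{-p_S},
\]
and $\Pi=\rho^Nu^2(X^2-NX+\frac NnA)$. Then $\Pi(0)=0$, and direct computation
gives
\begin{equation}\label{ode}
\dot X=X^2-NX+A,\qquad \dot Y=-Y^2-NY+B,\qquad
\dot\Pi=\tfrac Nn\,\rho^nu^{2n/N}\dot k .
\end{equation}

{\it Proof of (i).} Normalize $K=1$. If $cd=0$, we may assume $d=0$. Take
$u(0)=\eps$ small and $v(0)=1$. Then $u$ decreases and $v-u$ does not, so $u/v$
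decreases. Thus $X\ge0$, $X+Y\ge0$ and $\theta:=(u/v)^q\le\eps^q$. We have
$B\le\eta A$, where $\eta=(2d/a)\eps^{p+1-r}\to0$ as $\eps\to0$. By \eqref{ode},
$\rho^N(Y-\eta X)$ is nonincreasing, so $Y\le\eta X$. For small $\eps$ this gives
\[
\dot k/k=-(r-p_S)X+sY+\frac{cq\theta}{a-c\theta}(X+Y)\le0 .
\]
Hence $\Pi\le0$, so $|Y|\le X\le N$ and the solution is global.

\smallskip
{\it A trapping region.} For (ii) and (iii) we drop the normalization $K=1$, and
take $a=1$, $b,c,d\in[0,1]$, $u(0)=v(0)=1$. Fix $X_0\in(N/2,N)$ with
$X_0\min(p,r-1)>2$. Put
\begin{gather*}
\Theta=\rho^2(u^{r-1}v^p+u^pv^{r-1})(u^q+v^q)\ge|A|+|B|,\\
\mathcal R=\{X_0<X<N+1,\ |Y|<\eta,\ \Theta<\eta^2\}.
\end{gather*}
For small $\eta$, $\Theta$ decreases in $\mathcal R$. By \eqref{ode}, a trajectory
can leave $\mathcal R$ only through $X=X_0$ (left exit, where $\Pi<0$) or through
$X=N+1$ (right exit). Both exits are transversal, so they persist under small
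changes of the parameters. A trajectory which stays in $\mathcal R$ is global,
with $\Pi\to0$ and $u/v\to0$.

By connectedness, it is enough to find a path of admissible coefficients with two
properties: all trajectories lie in $\mathcal R$ at a common radius $\rho_0$, and
the two endpoints have opposite exits.

\smallskip
{\it Proof of (ii).} First let $b=d=0$ and $0\le c<1$, so that $v\equiv1$. Let
$E_+$ be the set of $c$ for which $X>N$ somewhere; then $X$ stays above $N$ and
blows up. Let $E_-$ be the set of $c$ for which $\Pi<0$ somewhere. As $u$
decreases and $k=u^{r-p_S}(1-cu^q)$, the sign of $\dot\Pi$ can only change from
$+$ to $-$. So for $c\in E_-$, $\Pi$ eventually stays below a negative constant.
The sets $E_\pm$ are therefore open and disjoint, and $0\in E_-$.

If $c\notin E_+$, then $0\le X\le N$, and \eqref{ode} bounds
$\int_R^{2R}A\,d\rho/\rho$ uniformly in $R$ and $c$. Hence $u$ reaches $1/2$ at a
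radius bounded independently of $c$. Since $u\to1$ locally uniformly as $c\to1$,
all $c$ near $1$ belong to $E_+$.

On the compact set $E_0=[0,1)\setminus(E_+\cup E_-)$ we have $\Pi\ge0$, so
$\dot X\ge\frac2NX(N-X)$. Thus $X\to N$ and $\Theta\to0$, uniformly on $E_0$. For
some $\rho_0$, the trajectories with $c$ in a neighbourhood of $E_0$ lie in
$\mathcal R$ at $\rho_0$. This neighbourhood contains an interval $[c_-,c_+]$
with $0<c_\pm\in E_\pm$. By the above properties of $E_\pm$, the exit is on the
left for $c_-$ and on the right for $c_+$. Given a ratio $\Lambda\ge1$, we now
take $d>0$ small, $c\in[c_-,c_+]$ and $b=\Lambda cd$.

\smallskip
{\it Proof of (iii).} For $r=p_S$ and $b=c=d=0$, $u$ is the standard bubble, whose
trajectory lies in $\mathcal R$ at some $\rho_0$. Fix $\beta>0$ small. For
$(b,c,d)=(\beta,0,0)$ the function $k=v^s$ decreases, so $\Pi$ is negative and
decreasing, and the exit is on the left. For $(0,\beta,0)$ the function
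$k=1-\beta u^q$ increases, and the exit is on the right. We conclude with the
path
\[
(b,c,d)=(\beta(1-\tau)+\eps,\ \beta\tau+\eps,\ \eps),\qquad0\le\tau\le1,
\]
where $\eps>0$ and $|r-p_S|$ are small. \qed

\section{A chain of bubbles. Proof of Theorem \ref{serrin}}

Assume that conditions (i) and (ii) of Theorem~\ref{main} fail. We normalize
$K=1$ and, by a dilation, $\delta=1$. If $cd=0$, we may assume $d=0$. Put
$\beta_0=\min(p,r)$ if $d>0$, and $\beta_0=r$ if $d=0$. We look for $v=u+W$ with
$0\le W\le\eps\le1$. In this range, for some $C_1$ independent of $\eps$,
\begin{equation}\label{pert}
0\le\tilde f:=f-u^\sigma\le C_1\eps(u^r+u^{\sigma-1}),\qquad
0\le f-g\le C_1W(u^{\beta_0}+u^{\sigma-1}).
\end{equation}
The exponents $r-1\le\sigma-2$ and $\beta_0$ belong to $(2/(n-2),\sigma-1]$.

Set $\alpha=2/(\sigma-1)$ and $\nu=3-2\alpha$, so that $\nu\downarrow0$ as
$\sigma\downarrow7/3$. We first work with a finite number $J\ge3$ of bubbles. In
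this section $C$ depends only on $n$, and $o(1)$ tends to zero with $\nu$,
uniformly in $J$, in the indices and in the unknowns. Constants $C'$ may depend
on all the parameters in \eqref{hyp}, but not on $J$.

\subsection{The approximate solution}

Write $x=(y,z)\in\R^{\ell+1}\times\R^4$, where $\ell=n-5$. All functions of $x$
will depend only on $t=|y|$ and $|z|$. We view them as functions of
$X=(t,z)\in\R^5$, so that $\Delta=\Delta_X+\frac\ell t\partial_t$. Let
\[
U(Y)=15^{3/4}(1+|Y|^2)^{-3/2},\quad
I=\int_{\R^5}U_t^2=\frac15\int_{\R^5}U^{10/3},\quad
C_*=9\cdot15^{3/2}|S^4| .
\]
Recall that $-\Delta U=U^{7/3}$ in $\R^5$.

For positive $\xi_1,\dots,\xi_{J-1}$ and $\zeta_1,\dots,\zeta_J$, put
$Q_j=\zeta_jj^{-3/2}$, $D_{il}=D_{li}=\sum_{i\le k<l}\xi_k/k$ for $i<l$, and
\[
\mathcal S_j=\sum_{i\ne j}\frac{Q_iQ_j}{D_{ij}^3}\quad(j\le J),\qquad
\mathcal F_j=\frac1j\sum_{i\le j<l}\frac{Q_iQ_l}{D_{il}^4}\quad(j<J).
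\]
The following lemma is proved in the appendix.

\begin{lem}\label{disc}
For all $A_j,B_j\in[0.9,1.1]$, the system $\mathcal S_j=A_j$,
$\mathcal F_j=B_j$ has a unique positive solution $(\xi,\zeta)$. It depends
continuously on $(A,B)$ and lies in $[1/M,M]^{2J-1}$, where $M$ is an absolute
constant.
\end{lem}

For $(\xi,\zeta)\in[1/M,M]^{2J-1}$ we define $t_1=1$ and
\begin{gather*}
L_j=\frac{2\nu t_j}{\ell j},\quad t_{j+1}=t_j+\xi_jL_j,\quad
\lambda_j^3=\frac{2I}{C_*}\nu\zeta_j^2L_j^3,\quad
m_j=\lambda_j^{3-\alpha},\quad e_j=\lambda_j^\nu,\\
X_j=(t_j,0),\quad Y_j=\frac{X-X_j}{\lambda_j},\quad
U_j=\lambda_j^{-\alpha}U(Y_j),\quad\widehat U=\sum_jU_j .
\end{gather*}
Note that $m_j^2=e_j\lambda_j^3$. Let $\varrho=\min_j(\lambda_j+|X-X_j|)$. Let
$\tau_j=(t_j+t_{j+1})/2$, $\tau_0=0$, $\tau_J=\infty$, and
$\Omega_j=\{\tau_{j-1}\le t\le\tau_j\}$. In $\Omega_j$ we have
$|t-t_i|\ge|t_i-t_j|/2$. From the definitions,
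\begin{equation}\label{tj}
(j/i)^{\nu/C}\le t_j/t_i\le(j/i)^{C\nu}\ \ (i\le j),\qquad
|t_i-t_j|\ge C^{-1}L_j\min(|i-j|,j)\ \ (\text{all }i,j).
\end{equation}
Thus $m_i/m_j\le C(j/i)^{8/5}$ for $i\le j$, and $m_i/m_j\le C(j/i)^{7/5}$ for
$i\ge j$. Splitting the sum at $i=j/2$ and $i=2j$, we find for $k\ge1$ and
$7/4\le\gamma\le4$
\begin{equation}\label{tail}
\sum_{|i-j|\ge k}\frac{m_i}{|t_i-t_j|^\gamma}\le Ck^{-1/8}\frac{m_j}{L_j^\gamma}.
\end{equation}
Similarly, \eqref{tj} gives
\begin{equation}\label{sums}
\sum_{i\ne j}\Big(\frac{\lambda_i}{|t_i-t_j|}\Big)^{3/2}\le C\nu^{1/2},\qquad
\sum_im_it_i^\ell\le Cm_1 .
\end{equation}
The last bound says that the total mass in $\R^n$ stays bounded. By \eqref{tail},
\begin{equation}\label{others}
\widehat U-U_j\le Cm_jL_j^{-3}\le C\nu\lambda_j^{-\alpha}\quad\text{in }\Omega_j.
\end{equation}
We shall also need
\begin{equation}\label{flat}
\begin{aligned}
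\frac{C_*}2\sum_{i\ne j}\frac{m_im_j}{|t_i-t_j|^3}&=I\nu e_j(\mathcal S_j+o(1)),\\
C_*\sum_{i\le j<l}\frac{m_im_l}{|t_i-t_l|^4}
&=\frac{I\ell je_j}{t_j}(\mathcal F_j+o(1)).
\end{aligned}
\end{equation}
Indeed, for indices within a fixed distance of $j$ we have
$m_i/m_j=(1+o(1))Q_i/Q_j$ and $|t_i-t_l|=(1+o(1))jL_jD_{il}$. The other terms are
uniformly small by \eqref{tail}, which also holds for $Q_i,D_{ij},1/j$ in place of
$m_i,|t_i-t_j|,L_j$. In the double sum we use
$|t_i-t_l|^4\ge|t_i-\tau_j|^2|t_l-\tau_j|^2$.

Let $\G$ be the Newtonian potential in $\R^n$, and $\Gamma$ the fundamental
solution in $\R^5$. In any dimension at least three, the triangle inequality
gives the well-known bound
\begin{equation}\label{3G}
\G(V\G\mu)\le C\|\G V\|_\infty\,\G\mu\qquad(V,\mu\ge0).
\end{equation}
Put $\Lambda=\nu^{-1/6}$. The balls $\{|Y_j|<\Lambda\}\subset\Omega_j$ are
disjoint. Let $\chi$ be the indicator function of the complement of their union.
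For a function $\phi$ on $\R^5$ we set
\[
[\phi]_j=\lambda_j^{-\alpha-2}\phi(Y_j)\mathbf 1_{\{|Y_j|<\Lambda\}},
\qquad\text{and we define}\qquad \omega=\sum_j\G[U^{7/3}]_j .
\]

\begin{lem}\label{pot}
(a) If $|\phi|\le1$, then $|\G[U^{7/3}\phi]_j|\le CU_j$. In particular
$\omega\le C\widehat U$. For $|X-X_j|\le\nu^{1/2}t_j$,
\[
\G[U^{7/3}\phi]_j=\lambda_j^{-\alpha}\big(\Gamma*(U^{7/3}\phi)\big)(Y_j)+o(U_j).
\]

(b) $\widehat U\le C\varrho^{-\alpha}$, $\|\G\omega^{\sigma-1}\|_\infty\le C$ and
$\|\G(\chi\omega^{\sigma-1})\|_\infty=o(1)$.

(c) $\omega\le C\varrho^{2-n}$ where $\varrho\ge1$. For
$2/(n-2)<\beta\le\sigma-1$ we have $\|\G\omega^\beta\|_\infty\le C(n,\beta)$.
\end{lem}

\begin{proof}
(a) With respect to $dX'$, the kernel of $\G$ is
\[
c_nt'^{\,\ell}\int_{S^\ell}
\big(|X-X'|^2+tt'|\theta-\theta_0|^2\big)^{-(\ell+3)/2}d\theta ,
\qquad\theta_0\in S^\ell.
\]
Considering $t\ge t'/2$ and $t<t'/2$ separately, we see that it is at most
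$C\Gamma(X-X')$. Its ratio to $\Gamma(X-X')$ tends to $1$ as $|X-X'|/t'\to0$.
Finally, $\Gamma*(U^{7/3}\mathbf 1_{\{|Y|>\Lambda\}})\le C\Lambda^{-2}U$, by
\eqref{3G} in $\R^5$.

(b) Let $\beta=\sigma-1$. Since $2<3\beta<5$, we have
$\G(\chi U_j^\beta)\le C(\Lambda+|Y_j|)^{2-3\beta}$. As
$3-2/\beta=3-\alpha>3/2$, Minkowski's inequality and \eqref{sums} give
\[
\big(\G(\chi\widehat U^\beta)\big)^{1/\beta}\le C\sum_j(\Lambda+|Y_j|)^{-3/2}
\le C(\Lambda^{-3/2}+\nu^{1/2}).
\]
The same holds with $\chi$ and $\Lambda$ replaced by $1$. The pointwise bound
follows by summing $U_j\le C\varrho^{-\alpha}(1+|Y_j|)^{-3/2}$.

(c) By \eqref{sums}, $-\Delta\omega$ has mass at most $C$ in $\R^n$. This gives
the first bound. It also shows that the average of $\omega$ on any sphere of
radius $R$ is at most $CR^{2-n}$. If $\beta\le1$, we use
$\omega^\beta\le1+\omega^{\sigma-1}$ at distances less than $1$, and Jensen's
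inequality on larger spheres. We get
$\G\omega^\beta\le C+C\int_1^\infty R^{1-(n-2)\beta}dR$. If $\beta>1$, we use
$\omega^\beta\le\omega+\omega^{\sigma-1}$.
\end{proof}

Put $V=3C_1\eps(\omega^{r-1}+\omega^{\sigma-2})$. By Lemma~\ref{pot} and
$\alpha(\sigma-2)\le2/3$, we can fix $\eps>0$, independent of $J,\xi,\zeta$, such
that
\begin{equation}\label{V}
\|\G V\|_\infty\le\nu^2,\qquad V\le\nu^2\min(\varrho^{-2/3},\varrho^{-2}).
\end{equation}
Since $\eps$ is chosen after $\nu$, the smallness required of $\nu$ will depend
only on $n$.

\subsection{The corrections}

Let $0<\eta\le1/4$. Our unknowns are $(\xi,\zeta)\in[1/M,M]^{2J-1}$, functions
$\phi_1,\dots,\phi_J$ on $\R^5$, radial in $z$, with $|\phi_j|\le\eta$, and
functions $\psi_1,\psi_2$ of $x$ with values in $[0,1]$. They form a convex set
$\mathcal X$, which is compact and metrizable for the weak-$*$ topology of
$L^\infty$. To an element of $\mathcal X$ we associate
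\begin{gather*}
\Theta_1=(6\omega^{\sigma-1}+V)\omega,\qquad
\Theta_2=3C_1(\omega^{\beta_0}+\omega^{\sigma-1}),\\
u=\omega+\G\Big(\chi\Theta_1\psi_1+\sum_j[U^{7/3}\phi_j]_j\Big),\qquad
W=\big(\eps-\G(\Theta_2\psi_2)\big)_+ .
\end{gather*}
From now on $f,g$ are evaluated at $(u,u+W)$. By \eqref{3G}, Lemma~\ref{pot}(b)
and \eqref{V}, $\G(\chi\Theta_1)=o(\omega)$. Hence
$|u-\omega|\le(\eta+o(1))\omega\le\omega/2$. By \eqref{pert}, the functions
\begin{equation}\label{newpsi}
\psi_1'=f/\Theta_1,\qquad\psi_2'=(f-g)/\Theta_2
\end{equation}
take values in $[0,1]$.

Let $\mathcal K\phi=\frac73U^{-1}\Gamma*(U^{7/3}\phi)$. For $|Y_j|<\Lambda$ we have
$U(Y_j)\ge C^{-1}\nu^{1/2}$. So Lemma~\ref{pot}(a) and \eqref{others} give, in the
variable $Y=Y_j$,
\[
\lambda_j^\alpha u=U\big(1+\tfrac37\mathcal K\phi_j+o(1)\big)
\quad\text{for }|Y|<\Lambda .
\]
There we also have $U^{\sigma-7/3}=1+o(1)$ and
$\lambda_j^{\alpha+2}\tilde f\le C\nu^2U=o(U^{7/3})$. Consequently
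\[
R_j:=\mathbf 1_{\{|Y|<\Lambda\}}
\big(U^{-7/3}\lambda_j^{\alpha+2}f-1-\mathcal K\phi_j\big)
\quad\text{satisfies}\quad|R_j|\le C\eta^2+o(1).
\]

Stereographic projection turns $\mathcal K$ into
$\frac{35}4(-\Delta_{S^5}+\frac{15}4)^{-1}$. So $\mathrm{Id}-\mathcal K$ is
Fredholm on $L^\infty$ and self-adjoint on $L^2(U^{10/3}dY)$, and its kernel
consists of the first spherical harmonics. Among functions radial in $z$, this
kernel is spanned by $\Phi_0/U$ and $\Phi_1/U$, where
$\Phi_0=Y\cdot\nabla U+\frac32U$ and $\Phi_1=U_t$. Fix
$\varphi_0,\varphi_1\in C_c^\infty(B_1)$, radial in $z$, with
$\int\varphi_k\Phi_l=\delta_{kl}$. There are unique numbers $c_{j0},c_{j1}$ and a
unique $\phi_j'$ orthogonal to the kernel such that
\begin{equation}\label{newphi}
\phi_j'-\mathcal K\phi_j'=R_j+U^{-7/3}(c_{j0}\varphi_0+c_{j1}\varphi_1),
\end{equation}
and $\|\phi_j'\|_\infty\le C\|R_j\|_\infty$. We fix $\eta=\eta(\nu)\to0$ so slowly
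that $|\phi_j'|\le\eta$. In particular $u=(1+o(1))\omega$.

We record two gradient estimates. The functions $\widehat U$ and $\varrho$ vary by
bounded factors on balls of radius $\varrho/4$, and
$|\Delta u|\le C\widehat U\varrho^{-2}$. Hence
\begin{equation}\label{grad}
u+\varrho|\nabla u|\le C\widehat U .
\end{equation}
Next, for each fixed $k$,
\begin{equation}\label{C1}
|u-\widehat U|+\varrho|\nabla(u-\widehat U)|=o(\widehat U)
\quad\text{in }\Omega_j\cap\{|X-X_j|\le kL_j\}.
\end{equation}
Indeed, Lemma~\ref{pot}(a) and \eqref{tail} give $u=(1+o(1))\widehat U$ on the
balls of radius $\varrho/4$ centered in this set. The gradient bound follows by
interpolation with the bound on the Laplacian. By \eqref{others},
$\lambda_j^\alpha u\to U$ in $C^1_{loc}$ in the variable $Y_j$.

\subsection{The balancing conditions}

Let $\mathcal B_j=\{|X-X_j|<L_j/(4M)\}\subset\Omega_j$ and
$\mathcal D_ju=(X-X_j)\cdot\nabla u+\frac32u$. Define, for $j\le J$ and $j<J$
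respectively,
\[
\mathcal P_j=\int_{\mathcal B_j}(\Delta u+f)\,\mathcal D_ju\,dX,\qquad
\mathcal T_j=-\int_{\{1/2<t<\tau_j\}}(\Delta u+f)\,u_t\,dX .
\]

\begin{lem}\label{poho}
Uniformly on $\mathcal X$,
\[
\mathcal P_j=I\nu e_j\,(1-\mathcal S_j+o(1)),\qquad
\mathcal T_j=\frac{I\ell je_j}{t_j}\,(\mathcal F_j-1+o(1)).
\]
\end{lem}

\begin{proof}
We use $\Delta u+f=\Delta_Xu+u^\sigma+\frac\ell tu_t+\tilde f$ and the Pohozaev
identities in $\R^5$. The boundary terms will be compared with those of
$h=15^{3/4}\sum_im_i|X-X_i|^{-3}$, which is harmonic away from its poles.

{\it Step 1. Dilations.} With $\rho=|X-X_j|$ and
$\frac32-\frac5{\sigma+1}=\frac\nu{5-\nu}$, we have
\begin{align*}
\mathcal P_j={}&\frac\nu{5-\nu}\int_{\mathcal B_j}u^{\sigma+1}
+\int_{\mathcal B_j}\Big(\frac\ell tu_t+\tilde f\Big)\mathcal D_ju\\
&+\int_{\partial\mathcal B_j}\Big(u_\rho\mathcal D_ju-\frac\rho2|\nabla u|^2
+\frac{\rho\,u^{\sigma+1}}{\sigma+1}\Big).
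\end{align*}
Since $\widehat U\le CU_j$ in $\mathcal B_j$, the first term is
$\nu e_j(I+o(1))$. By \eqref{grad} and \eqref{V}, the second is
$O\big((\lambda_j/t_j+\nu^2)e_j\big)=o(\nu e_j)$.

On $\partial\mathcal B_j$ we have $L_j^2u^{\sigma-1}=o(1)$. By \eqref{C1} we may
drop the last boundary term and replace $u$ by $h$, with an error
$o(m_j^2L_j^{-3})=o(\nu e_j)$. The resulting integral does not depend on the
radius. Letting the radius tend to zero, we find the value
$-\frac12C_*\sum_{i\ne j}m_im_j|t_i-t_j|^{-3}$. Now use \eqref{flat}.

{\it Step 2. Translations.} Put
\[
T(t)=\int_{\R^4}\Big(\frac12|\nabla_zu|^2-\frac12u_t^2
-\frac{u^{\sigma+1}}{\sigma+1}\Big)dz .
\]
The integrand is bounded by $C\widehat U^2|z|^{-2}$, and
\begin{equation}\label{Tj}
\mathcal T_j=T(\tau_j)-T(1/2)
-\int_{\{1/2<t<\tau_j\}}\Big(\frac\ell tu_t^2+\tilde fu_t\Big).
\end{equation}
Let $\vartheta\in\{5/6,1\}$, and let $\|\cdot\|$ be the norm of $L^2(\R^4,dz)$.
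Then
\begin{equation}\label{slice}
\begin{aligned}
\big\||z|^{-\vartheta}U_i\big\|&\le Cm_i(\lambda_i+|t-t_i|)^{-1-\vartheta},\\
\big\||z|^{-\vartheta}(\widehat U-U_i)\big\|&\le Cm_i(L_i+|t-t_i|)^{-1-\vartheta}
\quad\text{in }\Omega_i,\ i<J.
\end{aligned}
\end{equation}
The first bound follows by scaling. The second follows by summing the first, using
\eqref{tail} if $i\ge2$ and \eqref{sums} if $i=1$.

In particular $T(1/2)=O(m_1^2)=o(1)$, whereas $je_j/t_j\ge C^{-1}$. The same
summation shows that the region $|z|>kL_j$ contributes at most
$\delta_km_j^2L_j^{-4}$ to $T(\tau_j)$, where $\delta_k\to0$ as $k\to\infty$. For
$|z|\le kL_j$ we use \eqref{C1} and $L_j^2u^{\sigma-1}=o(1)$. Hence, up to
$o(m_j^2L_j^{-4})=o(je_j/t_j)$, $T(\tau_j)$ is the flux through $\{t=\tau_j\}$ of
the field $\frac12|\nabla h|^2\nabla t-h_t\nabla h$. This field is divergence free
away from the poles. Its flux through a small sphere around $X_i$ is
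$C_*\sum_{l\ne i}\operatorname{sgn}(l-i)\,m_im_l|t_i-t_l|^{-4}$. Summing over
$i\le j$ and using \eqref{flat}, we obtain
\[
T(\tau_j)=\frac{I\ell je_j}{t_j}(\mathcal F_j+o(1)).
\]

It remains to evaluate the integral in \eqref{Tj}. On $\Omega_i\cap\{t>1/2\}$,
with $i<J$, the variable $t$ is comparable to $t_i$. By \eqref{grad} and
\eqref{slice}, the integral of $u_t^2$ over $\Omega_i\cap\{|Y_i|>k\}$ is at most
$C(k^{-3}+\nu)e_i$. So the term $\frac\ell tu_t^2$ contributes
$(I\ell+o(1))e_i/t_i$. Also, by \eqref{V} and \eqref{slice},
\[
\int_{\Omega_i}|\tilde fu_t|\le C\nu^2\int_{\Omega_i}\widehat U^2|z|^{-5/3}
\le C\nu^2e_i\lambda_i^{1/3}=o(e_i/t_i),
\]
because $t_i\lambda_i^{1/3}\le C$ by \eqref{tj}. Finally, for $i\le j$,
\[
e_i/t_i=(e_j/t_j)\exp\big(O(\nu)(1+\log(j/i))\big),
\]
so that $\sum_{i\le j}e_i/t_i=(1+o(1))je_j/t_j$. The lemma follows.
\end{proof}

\subsection{End of the proof}

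By Lemmas~\ref{disc} and~\ref{poho}, for small $\nu$ we can define
$(\xi',\zeta')\in[1/M,M]^{2J-1}$ by
\[
\mathcal S_j(\xi',\zeta')=\mathcal S_j(\xi,\zeta)+\frac{\mathcal P_j}{I\nu e_j},
\qquad
\mathcal F_j(\xi',\zeta')=\mathcal F_j(\xi,\zeta)
-\frac{t_j\mathcal T_j}{I\ell je_j}.
\]
Together with \eqref{newpsi} and \eqref{newphi}, this defines a map of
$\mathcal X$ into itself. The map is continuous. Indeed, for fixed $J$ we have
$\omega\le C_J(1+|x|)^{2-n}$. Along a convergent sequence in $\mathcal X$, the
densities defining $u$ and $W$ therefore converge weakly-$*$ and are dominated by
$C_J(1+|x|)^{-\gamma}$, for some $\gamma>2$. So $u,\nabla u,W$ converge locally
uniformly. The integrand of $\mathcal T_j$ is dominated by
$C\widehat U^2\varrho^{-3}$, and $R_j$ converges in $L^2(U^{10/3}dY)$.

By the Schauder--Tychonoff theorem there is a fixed point. It satisfies
$\mathcal P_j=\mathcal T_j=0$ and
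\[
-\Delta u=f+\sum_j[c_{j0}\varphi_0+c_{j1}\varphi_1]_j .
\]
Let $j<J$ and $\mathcal T_0=0$. The equations $\mathcal P_j=0$ and
$\mathcal T_j-\mathcal T_{j-1}=0$ form a homogeneous linear system for
$(c_{j0},c_{j1})$. Since $\lambda_j^\alpha u\to U$ in $C^1(B_1)$, its matrix is
$\mathrm{Id}+o(1)$ after scaling the rows. Thus $c_{j0}=c_{j1}=0$ for $j<J$.

The function $\eps-\G(\Theta_2\psi_2)$ tends to $\eps$ at infinity, and it is
harmonic where it is negative, since $f=g$ there. So it is nonnegative and equals
$W$. Hence $\Delta W=f-g=\mathcal VW$, with $0\le\mathcal V\le\Theta_2$. The
function $\eps\exp(-\G\Theta_2)$ is a subsolution of this linear equation with the
same limit at infinity. By comparison and Lemma~\ref{pot}(c),
\[
\eps e^{-C'}\le W\le\eps .
\]

Now let $J\to\infty$. By \eqref{tj}, $t_j\ge j^{\nu/C}$. So the last bubble leaves
every compact set, and $\varrho$ is bounded below on compact sets, uniformly in
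$J$. Since $\frac12\G[U^{7/3}]_1\le u\le C\varrho^{-\alpha}$, elliptic estimates
give a subsequence of $(u,u+W)$ which converges to a positive classical solution
of \eqref{sys}. The bounds on $W$ pass to the limit. The limit is unbounded,
because $u(X_j)\ge C^{-1}\lambda_j^{-\alpha}$ and $\lambda_j\to0$ as $j\to\infty$.
\qed

\section{Appendix. Proof of Lemma \ref{disc}}

Set $\pi_{il}=Q_iQ_lD_{il}^{-3}$. The equations say that $(\xi,\zeta)$ is a
critical point of
\[
\Psi=\sum_{i<l}\pi_{il}-\sum_jA_j\log Q_j+3\sum_jB_j\xi_j .
\]
Since $J\ge3$, $\Psi$ is strictly convex in the variables $(\xi,\log Q)$. The
numbers
\[
\beta_{il}=\frac1{J-2}\Big(A_i+A_l-\frac1{J-1}\sum_jA_j\Big)
\]
are positive, and $\sum_{l\ne i}\beta_{il}=A_i$. Therefore
\[
\Psi=\sum_{i<l}\big(\pi_{il}-\beta_{il}\log\pi_{il}-3\beta_{il}\log D_{il}\big)
+3\sum_jB_j\xi_j .
\]
So the sublevel sets of $\Psi$ are compact in $(0,\infty)^{2J-1}$, uniformly in
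$(A,B)$. This gives existence, uniqueness and continuity.

To obtain bounds independent of $J$, we view the $Q_j$ as charges on a line, at
mutual distances $D_{il}$. Each row of $(\pi_{il})$ has sum at most $1.1$, so
$Q_iQ_l\le2D_{il}^3$. In an interval of length $D$, two of the $k\ge2$ largest
charges are within distance $D/(k-1)$. So the $k$-th largest is at most
$\sqrt2\,(D/(k-1))^{3/2}$. Summing over $k$, we get:

\smallskip
$(*)$ {\it the charges in an interval of length $D$, the largest one excepted, have
sum at most $CD^{3/2}$.}
\smallskip

{\it Upper bound for $\xi_j$.} Consider the pairs $i\le j<l$ with
$D/2<D_{il}\le D$. They lie in an interval of length $2D$. The sum of $\pi_{il}$
over these pairs is at most $C$: use the row sum for the largest charge, and $(*)$
for the others. Summing over dyadic $D\ge\xi_j/j$ gives $jB_j\le Cj/\xi_j$. So
$\xi_j\le C$.

\smallskip
{\it Upper bound for $\zeta_j$.} The equations for $\mathcal F_i$ and
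$\mathcal F_{i-1}$ give $\sum_l\pi_{il}/D_{il}\le3i$. Hence
\begin{equation}\label{far}
\sum_{l:\ D_{il}>1/(30i)}\pi_{il}\ge0.8 .
\end{equation}
Let $0<|i-j|\le2$, so that $D_{ij}\le C/j$. For $l\ne j$ in the sum \eqref{far} we
have $D_{jl}\le CD_{il}$, and thus $\pi_{il}\le C(Q_i/Q_j)\pi_{jl}$. Also
$Q_i/Q_j\le2D_{ij}^3/Q_j^2\le C\zeta_j^{-2}$. Therefore
$0.8\le\pi_{ij}+C\zeta_j^{-2}$. Adding this for two such indices $i$ gives
$1.6\le1.1+C\zeta_j^{-2}$. So $\zeta_j\le C$.

\smallskip
{\it Lower bounds.} Choose $j$ with $\zeta_j$ minimal. For $l<i\le j$ we have
$Q_i\ge Q_j$ and $D_{li}\le D_{lj}$, so $\pi_{li}\ge\pi_{lj}$. It follows that
$\pi_{lj}\le2/(j-l)$, and the indices $l\le j/10$ contribute less than $0.3$ to row
$j$. The other charges are at most $Cj^{-3/2}$. By \eqref{far}, $(*)$ and a dyadic
summation,
\[
0.5\le Q_j\sum_{l>j/10,\ D_{jl}>1/(30j)}\frac{Q_l}{D_{jl}^3}
\le CQ_jj^{3/2}=C\zeta_j .
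\]
Thus $\zeta_i\ge C^{-1}$ for all $i$. Finally, $\pi_{i,i+1}\le2$ gives
$\xi_i\ge C^{-1}$. \qed

\end{document}
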